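\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathbf U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fx}{\mathfrak x}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\tmf}{\mathrm{tmf}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}

\begin{document}

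\title{On the periodic homology theories determined by bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no commutative bordism theory determines topological modular forms. If $R$ is the Thom spectrum of any infinite loop map and $M$ is any graded $R_*$-module, there is no isomorphism of homology theories
\[
R_*(Y)\otimes_{R_*}M\cong \TMF_*(Y),
\]
even locally at $2$ or at $3$. This follows from a structure theorem, valid at all primes and heights, for the Morava $K$-homology of theories obtained from bordism by a change of coefficients. At odd primes it shows that a higher real $K$-theory $E_n^{hG}$ has such a description exactly when Landweber's theorem already provides one. We also show that for $n\ge2$ neither $E_n$ nor any $E_n^{hG}$ arises from Snaith's construction on a connected infinite loop space.
\end{abstract}

\maketitle

\section{The limits of a theorem of Conner and Floyd}

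We describe the periodic homology theories, subject to a finiteness condition, which can be obtained from bordism by changing the coefficients. As far as Morava $K$-theory can see, they are sums of Johnson--Wilson theories and, at the prime $2$, of fixed points of complex conjugation. In particular $\TMF$ is not among them.

Conner and Floyd \cite{CF} recovered $KU$ from $MU$ and $KO$ from $MSp$ by tensor products. Landweber \cite{La} extended the first of these theorems to all heights, and this led to elliptic homology \cite{LRS}. The second has been harder to extend. Hopkins and Hovey \cite{HH} proved it with $MSpin$ in place of $MSp$, and Hovey \cite{Ho} recovered the elliptic homology of Kreck and Stolz \cite{KS} from $MSpin$ in the same way. Ochanine \cite{Oc} showed that it fails for $MSU$. The analogues of $KO$ at greater heights are $\TMF$ and the higher real $K$-theories $E_n^{hG}$, and one wants to know whether some bordism theory determines them. The string orientation \cite{AHR} supplies one candidate for $\TMF$, but there are many others.

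The closest negative results concern connective spectra. It is known that $ko$, $ku$ and $\tmf$ are not themselves multiplicative Thom spectra \cite{AHL,Ch}, and that $\tmf$ is not a ring spectrum quotient of string bordism \cite{Mc}. Results of the first kind hold equally for $ko$ and $\tmf$, so they cannot decide our question.

By a \emph{commutative bordism theory} we mean the Thom spectrum $R$ of an infinite loop map $f\colon X\to\ZZ\times BGL_1\Sph$. Examples are $MSp$, all the $MO\langle j\rangle$ and $MU\langle j\rangle$, their periodic versions, $MPL$, $MTop$ and $\Sigma^\infty_+X$. No finiteness is required of $X$. We say that $R$ \emph{determines} a spectrum $B$ if there are a graded $R_*$-module $M$ and a natural isomorphism
\begin{equation}\label{E:CF}
R_*(Y)\otimes_{R_*}M\cong B_*(Y)
\end{equation}
on finite spectra $Y$, compatible with suspension. The isomorphism need not be multiplicative or come from an orientation.

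Fix a prime $p$ and a height $n\ge1$. Let $S$ be the pro-$p$ group of strict automorphisms of the Honda formal group, and let $\kappa=\bar\FF_p[u^{\pm1}]$ with $|u|=2$. In \S\ref{S:prelim} we attach to each spectrum $B$ a representation $\KK_*B$ of $S$ over $\kappa$. It is $\kappa\otimes_{K(n)_*}K(n)_*B$ whenever $K(n)_*B$ is even. We call $B$ \emph{admissible} if $(\KK_*B)^S$ has finite rank over $\kappa$. We write $\Map$ for locally constant functions.

\begin{thm}\label{T:main}
Let $B$ be an admissible spectrum with $H_*(B;\FF_p)=0$, and suppose that some commutative bordism theory determines $B$. Then $\KK_*B$ is a finite direct sum of shifted copies of $\Map(S,\kappa)$ and, if $p=2$, of $\Map(S/\{\pm1\},\kappa)$.

If in addition $p$ is odd and $K(n)_*B$ is even, then $L_{K(n)}B$ is a finite wedge of even suspensions of $L_{K(n)}E(n)$.
\end{thm}

The vanishing of $H_*(B;\FF_p)$ is our periodicity condition. It holds whenever $B_{(p)}$ is $E(h)$-local for some $h$.

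\begin{cor}\label{C:TMF}
No commutative bordism theory determines $\TMF$. The same is true of its localization, its completion and its $K(2)$-localization at $p=2$ and at $p=3$.
\end{cor}

The list of primes is sharp, since $\TMF[\frac16]$ is Landweber exact. By inverting $\Delta^{24}$ one sees also that no ring map $R\to\tmf$ gives a Conner--Floyd isomorphism for the connective theory.

Let $E_n$ be the Lubin--Tate theory over $\FF_{p^n}$, and let $\GG_n\supset S$ be the extended Morava stabilizer group.

\begin{cor}\label{C:EO}
Let $G\subset\GG_n$ be a closed subgroup. If a commutative bordism theory determines $E_n^{hG}$, then $G\cap S\subset\{\pm1\}$. For odd $p$ the following are equivalent:
\begin{enumerate}
\item some commutative bordism theory determines $E_n^{hG}$;
\item $G\cap S$ is trivial;
\item $E_n^{hG}$ is Landweber exact, so that $MU$ determines it.
\end{enumerate}
\end{cor}

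The method applies as well to Snaith's formula $KU\simeq\Sigma^\infty_+\mathbb{CP}^\infty[\beta^{-1}]$ \cite{Sn}. Chatham, Hahn and Yuan \cite{CHY} found versions of it at every height, whose $K(n)$-localizations are countable completed wedges of Johnson--Wilson theories. It turns out that nothing finite can be obtained.

\begin{thm}\label{T:Snaith}
Let $n\ge2$, let $R$ be a commutative bordism theory with $X$ connected, and let $r\in R_*$ have positive degree. If $R[r^{-1}]$ is admissible, then $\KK_*(R[r^{-1}])=0$. In particular $R[r^{-1}]$ is not $K(n)$-locally equivalent to $E(n)$, to $E_n$, or to any $E_n^{hG}$.
\end{thm}

This does not conflict with Westerland's construction \cite{We}, which inverts a class graded by the $K(n)$-local Picard group.

Two cases are left open. One is that of $E_n^{hG}$ with $p=2$, $n\ge2$ and $G\cap S=\{\pm1\}$. (For $n=1$ this spectrum is $KO^\wedge_2$, so the exception in Theorem \ref{T:main} is necessary.) The other is that of Thom spectra which are only $E_j$-rings for a finite $j$, since our proof uses power operations.

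The argument runs as follows. The coefficients $R_*$ give $S$-invariant functions on a space of orientations of $R$. A tensor product over $R_*$ can be admissible only if these functions almost generate the local ring at each orientation $x$ in its support. But $x$ can be multiplied by the exponential characteristic classes of a $K$-theory class on $X$. This produces infinitely many directions at $x$, and a noncentral symmetry of $x$ moves too many of them.

The description of orientations as a torsor is that of Ando, Hopkins and Strickland \cite{AHS}, and the link between invariant functions and stabilizers is familiar from Luna's work \cite{Lu}. Testing stabilizer elements on lifts with complex multiplication is a device used by Ravenel \cite[\S6.4]{Ra}. The substantial inputs are two theorems of Burklund, Schlank and Yuan and one of Rezk, all recalled in the next section.

\section{Preliminaries}\label{S:prelim}

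Let $k=\bar\FF_p$, and let $\Gamma$ be the Honda formal group of height $n$ over $k$. The ring $\OO=\End\Gamma$ is the maximal order of a central division algebra $D$ of dimension $n^2$ over $\QQ_p$. The group $S$ is open in $\OO^\times$. Put $\mu=S\cap\{\pm1\}$, which is trivial for odd $p$.

\begin{lem}\label{L:group}
A subgroup of $S$ with no element of infinite order is finite. If it is also normal, it lies in $\mu$. For $n\ge2$ the commutator subgroup of $S$ contains an element of infinite order.
\end{lem}

\begin{proof}
The subgroup $1+p^2\OO$ is torsion free and of finite index, which gives the first claim. A finite normal subgroup is centralized by an open subgroup, and open subgroups span $D$. So it consists of $p$-power roots of unity in $\QQ_p$. Finally, if all commutators had finite order, then $1+p^2\OO$ would be abelian and $D$ would be commutative.
\end{proof}

For a perfect field $L\supset k$ let $E(L)$ be the Lubin--Tate $E_\infty$-ring of $\Gamma_L$ \cite{GH}, so that
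\[
E_*(L)=W(L)[[u_1,\dots,u_{n-1}]][u^{\pm1}].
\]
Write $E=E(k)$ and $\mm=(p,u_1,\dots,u_{n-1})$. The group $S$ acts on $E(L)$ by $E_\infty$-maps. On $E_*(L)$ the action is $W(L)$-linear and trivial modulo $\mm$. A central element $\lambda$ acts on $E_{2j}(L)$ by $\lambda^{\pm j}$, the sign being a matter of convention.

Choose a finite ring spectrum $F$ with $BP_*F=BP_*/(p^{i_0},v_1^{i_1},\dots,v_{n-1}^{i_{n-1}})$; see \cite{De}. For a spectrum $Y$ put
\[
E^\vee_*Y=\pi_*L_{K(n)}(E\wedge Y),\qquad \KK_*Y=E_*(F\wedge Y)/\mm E_*(F\wedge Y).
\]
The spectrum $E\wedge F\wedge Y$ is $K(n)$-local \cite[\S7]{HS}. Hence $\KK_*Y$ depends only on $L_{K(n)}Y$, and the unit of $F$ gives a natural map $E^\vee_*Y\to\KK_*Y$. If $K(n)_*Y$ is even, then $E^\vee_*Y$ is pro-free \cite[Proposition 8.4]{HS}, and therefore
\[
\KK_*Y=E^\vee_*Y/\mm=\kappa\otimes_{K(n)_*}K(n)_*Y .
\]
We work with $\KK_*$ because its $S$-action is evidently multiplicative, also at $p=2$.

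An \emph{$S$-module} will be a graded $\kappa$-vector space with a linear action of $S$ in which every vector has an open stabilizer. Each $\KK_*Y$ is an $S$-module. Indeed, for finite $Y$ the group $E_j(F\wedge Y)$ is obtained by extension of scalars from the finite group $(E_n)_j(F\wedge Y)$, on which $S$ acts continuously, and the general case is a filtered colimit.

Since $S$ is a pro-$p$ group, every nonzero module over an open subgroup has a nonzero fixed vector. We call an $S$-module $N$ \emph{admissible} if $N^S$ has finite rank. A linear retraction $N\to N^S$ induces an equivariant map $N\to\Map(S,N^S)$, which is injective because it is injective on fixed vectors. So if $N$ is admissible, $N^U$ has finite rank for every open subgroup $U$.

Now let $R$ be a commutative bordism theory with $X$ \emph{connected}. It is a connective $E_\infty$-ring with $R_0=\ZZ$ or $\ZZ/2$, and the Thom diagonal $\delta\colon R\to R\wedge X_+$ is an $E_\infty$-map. Any two $E_\infty$-maps $\varphi,\varphi'\colon R\to A$ differ by an infinite loop map $w\colon X\to GL_1A$, in the sense that $\varphi'$ is the composite
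\begin{equation}\label{E:torsor}
R\xrightarrow{\ \delta\ }R\wedge X_+\xrightarrow{\varphi\wedge w}A\wedge A\longrightarrow A .
\end{equation}
See \cite{AB}. For $z\in\pi_dX$ let $[z]\in\pi_d\Sigma^\infty_+X$ be its image in the reduced summand. We say that $\hat z\in R_d$ \emph{lies over} $z$ if
\begin{equation}\label{E:over}
\delta_*\hat z=\hat z\wedge1+1\wedge[z].
\end{equation}

\begin{lem}\label{L:generate}
If $R_0=\ZZ$, then the elements lying over homotopy classes of $X$ of positive degree generate the $\QQ$-algebra $R_*\otimes\QQ$.
\end{lem}

\begin{proof}
The group $\pi_dBGL_1\Sph$ is finite, so each element of $\pi_dX$ has a positive multiple $z$ with $f\circ z$ null. A null-homotopy identifies the Thom spectrum of $f\circ z$ with $\Sigma^\infty_+S^d$. The top class of this spectrum is primitive, so its image $\hat z\in R_d$ lies over $z$. The truncation $R\to H\ZZ$ gives a multiplicative Thom isomorphism $R_*\otimes\QQ\cong H_*(X;\QQ)$, and by \eqref{E:over} it takes $\hat z$ to the Hurewicz image of $z$. Such images generate $H_*(X;\QQ)$ by the Milnor--Moore theorem.
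\end{proof}

Here are the three results which we quote.

\begin{thm}[{\cite[Theorem D]{BSY}}]\label{T:null}
Every nonzero $K(n)$-local $E_\infty$-ring has an $E_\infty$-map to $E(L)$ for some algebraically closed field $L\supset k$.
\end{thm}

Power operations make $\pi_0$ of a $K(n)$-local commutative $E$-algebra into an algebra over Rezk's monad $\mathbb T$.

\begin{thm}[{\cite[Theorem 3.4]{BSY}; see also \cite{Re2}}]\label{T:cofree}
Let $A$ be a $\mathbb T$-algebra and $L\supset k$ a perfect field. Reduction modulo $\mm$ is a bijection from $\mathbb T$-algebra maps $A\to E_0(L)$ to $k$-algebra maps $A/\mm A\to L$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{Re}}]\label{T:log}
For an $E_\infty$-ring $A'$ there is a natural map of spectra $\ell\colon gl_1A'\to A=L_{K(1)}A'$. If $\pi_*A$ is torsion free, then on $\pi_d$ for $d>0$ it is given by
\[
\ell(a)=a-\psi(a)/p .
\]
Here $a$ is regarded as an element of $\widetilde A^0(S^d)$, and $\psi$ is a natural ring endomorphism of $A^0(-)$ which is congruent to the $p$-th power modulo $p$.
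\end{thm}

\section{Points of an $E_\infty$-ring and their genera}

Let $R$ be any $E_\infty$-ring. Then $\KK_*R$ is an associative $\kappa$-algebra. We write $C_*(R)$ for the image of $E^\vee_*R$ in it. This is an $S$-stable subalgebra which is central in the graded sense. The image of $R_*$ lies in $C_*(R)$ and is fixed by $S$.

\begin{defn}
For a perfect field $L\supset k$, an \emph{$L$-point} of $R$ is a $k$-algebra map $x\colon C_0(R)\to L$. The group $S$ acts on points by $gx=x\circ g^{-1}$, and $S_x$ denotes the stabilizer of $x$.
\end{defn}

By Theorem \ref{T:cofree} the composite $E^\vee_0R\to C_0(R)\to L$ lifts uniquely to a $\mathbb T$-algebra map $\tilde x\colon E^\vee_0R\to E_0(L)$. Extend $\tilde x$ to even degrees by $E_*$-linearity and to odd degrees by zero. The result is a ring homomorphism, because the square of a product of two odd elements is killed by $2$, while $E_*(L)$ is a domain of characteristic zero. Its reduction extends $x$ to a graded homomorphism $x\colon C_*(R)\to L[u^{\pm1}]$. Its restriction
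\[
\tilde x\colon R_*\to E_*(L)
\]
will be called the \emph{genus} of $x$.

\begin{lem}\label{L:genus}
The genus is natural for $E_\infty$-maps of $R$ and for extensions of $L$. For $g\in S$ and $r\in R_*$ we have $\widetilde{gx}(r)=g\,\tilde x(r)$.
\end{lem}

\begin{proof}
Naturality follows from the uniqueness of the lift. Since $g$ is an $E_\infty$-automorphism of $E$, the map $g\circ\tilde x\circ g^{-1}$ is again a $\mathbb T$-algebra map. It lifts $gx$, so it equals $\widetilde{gx}$. Now use that $g$ fixes the image of $r$ in $E^\vee_*R$.
\end{proof}

\begin{lem}\label{L:CM}
Let $\gamma\in S$ have infinite order. There are a discrete valuation ring $V$, finite over $W(k)$ and of characteristic zero, and a local $W(k)$-algebra map $s\colon E_0\to V$ with the following property. For a perfect field $L\supset k$ put $V_L=V\otimes_{W(k)}W(L)$, and let $s_L\colon E_*(L)\to V_L[u^{\pm1}]$ be the induced map. Then $s_L$ kills every element of nonzero degree which is fixed by $\gamma$. In particular $\gamma$ fixes no unit of nonzero degree.
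\end{lem}

\begin{proof}
Let $\Phi\subset D$ be a maximal subfield containing $\gamma$. It has degree $n$ over $\QQ_p$, and $\OO_\Phi\subset\OO$. Thus $\Gamma$ is a formal $\OO_\Phi$-module of height one, where $k$ is an $\OO_\Phi$-algebra through the action on the Lie algebra. Let $V$ be the ring of integers of the completed maximal unramified extension of $\Phi$, with residue field $k$. All formal $\OO_\Phi$-modules of height one over $k$ are isomorphic \cite[\S1]{Dr}. So $\Gamma$ is the reduction of a Lubin--Tate module over $V$ \cite{LT}. Let $s$ classify this deformation of $\Gamma$.

The element $\gamma$ lifts to an automorphism of the deformation, with derivative $\gamma\in V^\times$. Since $E_2$ is the module of invariant differentials of the universal deformation, we get
\[
s_L(\gamma a)=\gamma^{\pm j}s_L(a)\qquad\text{for }a\in E_{2j}(L).
\]
As $V$ is totally ramified over $W(k)$, the ring $V_L$ is a discrete valuation ring with the same uniformizer and with residue field $L$. For $j\ne0$ we have $\gamma^{\pm j}\neq1$, so $\gamma a=a$ forces $s_L(a)=0$.
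\end{proof}

We call a point $x$ \emph{periodic} if $x(r)\ne0$ for some $r\in R_*$ of positive degree.

\begin{prop}\label{P:finite}
The stabilizer of a periodic point is finite.
\end{prop}

\begin{proof}
If $x(r)\neq0$, then $\tilde x(r)$ is a unit, and $S_x$ fixes it by Lemma \ref{L:genus}. Apply Lemmas \ref{L:CM} and \ref{L:group}.
\end{proof}

\section{Moving a point by characteristic classes}

Let $\UU=BU^\wedge_p$ be the identity component of $\Omega^\infty KU^\wedge_p$. The map $BU\to\UU$ is a mod $p$ homology equivalence, so it induces isomorphisms on $E^\vee_*$ and $\KK_*$. Put
\[
P=E_0BU/\mm=k[b_1,b_2,\dots],
\]
and let $\fj=(b_1,b_2,\dots)$ be the augmentation ideal. It is $S$-stable. The series $b(t)=1+\sum b_it^i$ is grouplike, so multiplication by $p^m$ on $\UU$ induces the ring endomorphism $[p^m]$ of $P$ with $[p^m]b(t)=b(t)^{p^m}$. Hence
\begin{equation}\label{E:pm}
[p^m]b_i=0\qquad\text{for }0<i<p^m .
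\end{equation}

For any $E_\infty$-ring $R$ the spectrum $E\wedge R\wedge BU_+$ is a free $E\wedge R$-module on the monomials in the $b_i$. The projections onto its summands commute with $E^\vee_*\to\KK_*$. This gives equivariant identifications of algebras
\[
\KK_*(R\wedge\UU_+)=\KK_*R\otimes_kP,\qquad C_*(R\wedge\UU_+)=C_*(R)\otimes_kP .
\]
In particular the $L$-points of $\Sigma^\infty_+\UU$ are the $k$-algebra maps $v\colon P\to L$.

\begin{prop}\label{P:faithful}
Let $L$ be the perfect closure of the fraction field of $P$, and let $\beta\in\pi_d\UU$ be nonzero. If $g\in S$ fixes $\tilde v([\beta])\in E_d(L)$ for every $L$-point $v$ of $\Sigma^\infty_+\UU$, then $g\in\mu$.
\end{prop}

\begin{proof}
The degree $d$ is even and positive. The map $\beta\mapsto\tilde v([\beta])$ on $\pi_d\UU\cong\ZZ_p$ is additive, hence $\ZZ_p$-linear, and $E_d(L)$ is torsion free. So we may assume that $\beta$ comes from a generator of $\pi_dBU$. By Lemma \ref{L:genus} the set of all the $\tilde v([\beta])$ is $S$-stable. The elements which fix it pointwise therefore form a normal subgroup. By Lemma \ref{L:group} it suffices to show that no $\gamma$ of infinite order belongs to this subgroup.

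Take $s\colon E_0\to V$ for $\gamma$ as in Lemma \ref{L:CM}, and let $v\colon P\to L$ be the inclusion. The restriction of $s_L\circ\tilde v$ to $E_0BU$ induces a map of $V$-algebras
\[
V\otimes_{E_0}E_0BU=V[b_1,b_2,\dots]\longrightarrow V_L .
\]
Modulo a uniformizer it is the injection $v$. Each nonzero polynomial is a power of the uniformizer times a polynomial with nonzero reduction, so the map is injective. The Hurewicz image of $[\beta]$ in $V\otimes_{E_0}E_*BU$ is nonzero. Indeed, after inverting $p$ this ring is $V[\frac1p][u^{\pm1}]\otimes H_*(BU;\QQ)$, and the class is the rational Hurewicz image of $\beta$. Thus $s_L\tilde v([\beta])\ne0$, and $\gamma$ does not fix $\tilde v([\beta])$.
\end{proof}

To use this on a Thom spectrum we need a map from its base to $\UU$. A periodic point provides one, provided that the height is at least two.

\begin{prop}\label{P:class}
Let $n\ge2$, and let $R$ be a commutative bordism theory with $X$ connected which has a periodic point. Then there are an infinite loop map $y\colon X\to\UU$, a class $z\in\pi_dX$ with $y_*z\ne0$, and an element $\hat z\in R_d$ lying over $z$.
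\end{prop}

\begin{proof}
Let $x(r)\neq0$ with $r$ of degree $2e>0$. Then $r$ is not nilpotent in $\KK_*R$, so $L_{K(n)}R[r^{-1}]\ne0$. Theorem \ref{T:null} gives an $E_\infty$-map $\varphi\colon R\to E(L)$ for which $\varphi(r)$ is a unit. In particular $R_0=\ZZ$. Let $\lambda=1+p\in S$, and let $w\colon X\to GL_1E(L)$ be the infinite loop map by which $\lambda\varphi$ differs from $\varphi$. If $\hat z$ lies over $z\in\pi_{2j}X$, then \eqref{E:torsor} and \eqref{E:over} give
\begin{equation}\label{E:w}
w_*z=(\lambda^{\pm j}-1)\,\varphi(\hat z).
\end{equation}

We next bound the kernel of the logarithm. Let $A=L_{K(1)}E(L)$. Its homotopy ring $E_*(L)[u_1^{-1}]^\wedge_p$ is torsion free and contains $E_*(L)$, and $\pi_0A/p$ is a domain. The class $u\in\widetilde A^0(S^2)$ has square zero, so $\psi(u)=p\varepsilon u$ for some $\varepsilon\in\pi_0A$. The operator of Theorem \ref{T:log} on $\pi_{2j}A$ is therefore
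\[
au^j\longmapsto\bigl(a-p^{j-1}\varepsilon^j\psi(a)\bigr)u^j,\qquad a\in\pi_0A .
\]
For $j\ge2$ it is injective, because an element of the kernel is divisible by every power of $p$. For $j=1$ the kernel is closed and saturated. If $au$ and $a'u$ belong to it, then $a\psi(a')=a'\psi(a)$, whence $aa'^p\equiv a'a^p\pmod p$. So $a$ and $a'$ are linearly dependent over $\FF_p$ modulo $p$. It follows that the kernel is a cyclic $\ZZ_p$-module. Thus the kernel of $\ell$ on the positive homotopy groups of $gl_1E(L)$ is $\ZZ_p\omega$ for a single, possibly zero, element $\omega\in E_2(L)$. It is $S$-stable by the naturality of $\ell$, so the commutator subgroup of $S$ fixes $\omega$.

Suppose that $\ell(w_*z)=0$ whenever some $\hat z$ lies over $z$. By \eqref{E:w} every $\varphi(\hat z)$ then lies in $\QQ_p\omega$; in odd degrees it is zero. By Lemma \ref{L:generate} we get $\varphi(r)\in\QQ_p\omega^e$. So the commutator subgroup fixes the unit $\varphi(r)$, contrary to Lemmas \ref{L:group} and \ref{L:CM}. Hence there is a pair $z,\hat z$ of some even degree $d$ with $\alpha=\ell(w_*z)\neq0$ in $\pi_dA$.

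It remains to find a map $A\to KU^\wedge_p$ which does not kill $\alpha$. Both $KU$ and $A$ are Landweber exact. So $KU_0A$ is torsion free, and it is the ring of functions on the scheme of isomorphisms between their formal groups. Modulo $p$ both groups have height exactly one. Therefore $KU_0A/p$ is faithfully flat over $\pi_0A/p$, and $\pi_dA/p\to KU_dA/p$ is injective. Write $\alpha=p^i\alpha'$ with $\alpha'$ not divisible by $p$. The $p$-completion of $KU_dA$ is the completion of a free module, and $\alpha'$ is nonzero in it. So some homomorphism $KU_dA\to\ZZ_p$ is nonzero on $\alpha$. By Bott periodicity and the universal coefficient theorem it is induced by a map $A\to KU^\wedge_p$. Composing this map with $\ell$ and $w$ gives $y$.
\end{proof}

Let $x$ be a periodic $k$-point of such an $R$, and fix $y$, $z$ and $\hat z$ as in the proposition. For $m\ge0$ consider the $E_\infty$-map
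\[
\rho_m\colon R\xrightarrow{\ \delta\ }R\wedge X_+\xrightarrow{1\wedge p^my}R\wedge\UU_+
\]
and the homomorphism
\[
\theta_m=(x\otimes1)\circ\rho_{m*}\colon C_*(R)\longrightarrow\kappa\otimes_kP .
\]
It is $S_x$-equivariant, and it is congruent to $x$ modulo $\fj$.

\begin{thm}\label{T:move}
In this situation, let $m\geq0$ and let $g\in S$ fix every element of $\theta_m(C_0(R))$. Then $g\in\mu$.
\end{thm}

\begin{proof}
Take $L$ as in Proposition \ref{P:faithful}, and put $\beta=p^my_*z\ne0$. For $v\colon P\to L$ the composite $v\circ\theta_m$ is an $L$-point of $R$. It is the pullback along $\rho_m$ of the point $x\otimes v$ of $R\wedge\UU_+$, which restricts to $x$ and $v$ on the two factors. By Lemma \ref{L:genus} and \eqref{E:over} its genus takes $\hat z$ to
\[
\tilde x(\hat z)+\tilde v([\beta]).
\]
The hypothesis gives $(gv)\circ\theta_m=v\circ\theta_m$. Equal points have equal genera, so
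\[
\tilde v([\beta])=\widetilde{gv}([\beta])=g\,\tilde v([\beta])
\]
for every $v$. Now apply Proposition \ref{P:faithful}.
\end{proof}

\section{Where the coefficients prove too few}

In this section $R$ is a commutative bordism theory with $X$ connected, and $M$ is a graded $R_*$-module. We write $C_*=C_*(R)$ and
\[
N=\KK_*R\otimes_{R_*}M .
\]
This is an $S$-module with a compatible left action of $\KK_*R$. The following theorem does not assume that tensoring with $M$ gives a homology theory.

\begin{thm}\label{T:alg}
Suppose that $N$ is admissible and that $H_*(R;\FF_p)\otimes_{R_*}M=0$. Then $N$ is a finite direct sum of shifted copies of $\Map(S,\kappa)$ and $\Map(S/\mu,\kappa)$.
\end{thm}

The proof takes four lemmas. The first decomposes $N$ over its support and uses only admissibility. The other three, which use both hypotheses, show that the stabilizers on the support are finite and then that they are central. For a $k$-point $x$ we write $\fx$ for the kernel of $x\colon C_*\to\kappa$.

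\begin{lem}\label{L:support}
Suppose that $N$ is admissible. There are an $S$-stable set $\Omega$ of $k$-points of $R$, with finitely many orbits, and for each $x\in\Omega$ a nonzero $S_x$-equivariant quotient $C_*$-module $N_x$ of $N$, such that:
\begin{enumerate}
\item $N\cong\bigoplus_{x\in S\backslash\Omega}\Ind_{S_x}^SN_x$, where $\Ind$ denotes locally constant induction;
\item for $c\in C_0$ the element $c-x(c)$ acts locally nilpotently on $N_x$;
\item the kernel of $N\to N_x$ is contained in $\fx^aN$ for every $a\geq1$.
\end{enumerate}
Moreover each $c\in C_0$ acts locally finitely on $N$.
\end{lem}

\begin{proof}
Let $U$ run through the open normal subgroups of $S$, so that $C_0$ is the union of the commutative algebras $C_0^U$. Any homogeneous element of $N$ lies in $N_j^{U'}$ for some open $U'\subset U$. This space is finite-dimensional over $k$ and stable under $C_0^U$. That proves the last assertion. It also gives a decomposition $N=\bigoplus_\xi N_\xi$ into generalized eigenspaces, indexed by the $k$-algebra maps $\xi\colon C_0^U\to k$.

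The $N_\xi$ are $C_*$-submodules. They are permuted by $S$, and each is stable under $U$. Let $\Omega_U$ be the set of $\xi$ with $N_\xi\ne0$. Each such $N_\xi$ meets $N^U$ nontrivially, so $\Omega_U$ is finite. In the same way, the number of $S$-orbits in $\Omega_U$ is at most the rank of $N^S$. For $U'\subset U$ the decomposition for $U'$ refines that for $U$. Put $\Omega=\lim\Omega_U$. It is a profinite set of $k$-points. Any finite collection of its orbits has disjoint images in some $\Omega_U$. So there are finitely many orbits, and each is open.

The $N_\xi$ are the sections, over the fibres of $\Omega\to\Omega_U$, of an equivariant sheaf on $\Omega$ with global sections $N$. Let $N_x=\colim_UN_{x|C_0^U}$ be the stalk at $x$. Send a section $t$ over the orbit $Sx$ to the function whose value at $g\in S$ is the germ of $gt$ at $x$. This identifies the sections over $Sx$ with $\Ind_{S_x}^SN_x$. Indeed, a section is determined by its germs. Conversely, since sections have open stabilizers, an element of the induced module comes from a section near each point of the orbit, and these sections can be patched over a finite open partition. This proves (1). The open set $Sx$ has nonzero sections by the definition of $\Omega$, so $N_x\ne0$.

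Assertion (2) is clear from the construction. The kernel of $N\to N_x$ is the sum of the $N_\xi$, for all $U$, with $\xi\ne x|C_0^U$. On each of them some element $c-x(c)\in\fx$ acts invertibly, which gives (3).
\end{proof}

Fix $x\in\Omega$. Let $A_*\subset C_*$ be the $\kappa$-subalgebra generated by the image of $R_*$, and put $\fa=A_*\cap\fx$. The group $S$ fixes $A_*$ pointwise. Let $\bar M=\kappa\otimes_{R_*}M$, where $R_*$ acts on $\kappa$ through $x$.

\begin{lem}\label{L:periodic}
We have $\bar M\ne0$. The point $x$ is periodic, $S_x$ is finite, and $N_x$ has finite rank.
\end{lem}

\begin{proof}
The algebra $A_0$ preserves $N^S$. An element of $A_0$ which kills $N^S$ kills $1\otimes M$. Being central in $\KK_*R$, it then kills all of $N$. So $A_0$ acts on $N$, and hence on $N_x$, through a finite-dimensional $k$-algebra. By Lemma \ref{L:support}(2) the ideal $\fa_0$ therefore acts nilpotently on $N_x$. A product of two odd elements of $A_*$ lies in $\fa_0A_*$, so $\fa$ acts nilpotently as well. Thus $N_x\neq\fa N_x$, and
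\[
0\ne N/\fa N=(\KK_*R/\fa\KK_*R)\otimes_\kappa\bar M .
\]
This shows that $\bar M\ne0$.

If $x$ were not periodic, then $x\colon R_*\to\kappa$ would factor through $R_0/p=H_0(R;\FF_p)$. This is a quotient $R_*$-module of $H_*(R;\FF_p)$, so the second hypothesis would give $\bar M=0$. Hence $x$ is periodic, and $S_x$ is finite by Proposition \ref{P:finite}. Choose an open normal subgroup $U$ with $U\cap S_x=1$. The $U$-invariants of $\Ind_{S_x}^SN_x$ are a nonempty sum of copies of $N_x$, and they lie in $N^U$. So $N_x$ has finite rank.
\end{proof}

\begin{lem}\label{L:span}
The algebra $Q=\KK_*R/\fx\KK_*R$ is nonzero. There are finitely many homogeneous elements $t_1,\dots,t_q\in\KK_*R$ such that
\begin{equation}\label{E:span}
\KK_*R=A_*t_1+\dots+A_*t_q+\fx^a\KK_*R\qquad\text{for all }a\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Since $N_x$ has finite rank, $\fx$ acts nilpotently on it, by the argument just given for $\fa$. So $Q\otimes_{R_*}M=N/\fx N$ is nonzero, and $Q\neq0$.

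Put $T_a=\KK_*R/(\fa\KK_*R+\fx^a\KK_*R)$. Then
\[
T_a\otimes_\kappa\bar M=N/(\fa N+\fx^aN),
\]
which is a quotient of $N_x$ by Lemma \ref{L:support}(3). As $\bar M\ne0$, the ranks of the $T_a$ are bounded by that of $N_x$. The surjections $T_{a+1}\to T_a$ are therefore eventually bijective, and we can choose $t_1,\dots,t_q$ spanning every $T_a$. Thus
\[
\KK_*R=\textstyle\sum A_*t_i+\fa\KK_*R+\fx^a\KK_*R .
\]
Substituting this equation into itself replaces $\fa$ by any of its powers. Since $\fa^a\subset\fx^a$, we obtain \eqref{E:span}.
\end{proof}

\begin{lem}\label{L:central}
We have $S_x\subset\mu$.
\end{lem}

\begin{proof}
For $n=1$ every finite subgroup of $S$ lies in $\mu$, so assume $n\ge2$. The point $x$ is periodic, so the maps $\rho_m$ and $\theta_m$ of Theorem \ref{T:move} are defined. On $\KK_*R$ we have $\rho_{m*}=(1\otimes[p^m])\rho_{0*}$ and $\rho_{0*}(t)\equiv t\otimes1$ modulo $\fj$. Only finitely many of the variables $b_1,b_2,\dots$ occur in the $\rho_{0*}(t_i)$. By \eqref{E:pm} we can therefore choose $m$ with
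\[
\rho_{m*}(t_i)=t_i\otimes1\qquad(1\le i\le q).
\]

Let $\theta\colon\KK_*R\to Q\otimes_kP$ be the ring homomorphism induced by $\rho_{m*}$. On $C_*$ it is $\theta_m$, followed by the inclusion of $\kappa\otimes P$ in $Q\otimes P$. It takes $\fx$ into $\kappa\otimes\fj$ and each $t_i$ into $Q\otimes1$. Let $c\in C_*$. By \eqref{E:span},
\[
\theta_m(c)\in\textstyle\sum\theta_m(A_*)\,\theta(t_i)+Q\otimes\fj^a .
\]
Since $Q\ne0$, there is a graded $\kappa$-linear retraction $Q\to\kappa$. Applying it to the first factor gives
\[
\theta_m(c)\in\theta_m(A_*)+\kappa\otimes\fj^a\qquad\text{for all }a .
\]

Now let $g\in S_x$. It fixes $\theta_m(A_*)$ pointwise, because $\theta_m$ is $S_x$-equivariant. It also preserves $\fj^a$. So $g\theta_m(c)-\theta_m(c)$ lies in $\kappa\otimes\fj^a$ for every $a$, and it vanishes because $P$ is a polynomial ring. Theorem \ref{T:move} now gives $g\in\mu$.
\end{proof}

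\begin{proof}[Proof of Theorem \ref{T:alg}]
By Lemmas \ref{L:support}, \ref{L:periodic} and \ref{L:central}, the module $N$ is a finite sum of modules induced from representations of finite rank of subgroups of $\mu$. Such a subgroup is trivial, or else it has order $2$ and $p=2$. In both cases a representation is a sum of shifts of the regular and the trivial representations. These induce to $\Map(S,\kappa)$ or $\Map(S/\mu,\kappa)$.
\end{proof}

\section{Final steps}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that \eqref{E:CF} holds. Let $R^0$ be the Thom spectrum over the identity component of $X$. Translation shows that the Thom spectrum over any other component is a free $R^0$-module of rank one. So $R_*(Y)=R^0_*(Y)\otimes_{R^0_*}R_*$, and we may replace $R$ by $R^0$ without changing $M$. Thus we assume $X$ connected.

For an arbitrary spectrum $Y$, each side of \eqref{E:CF} is the filtered colimit of its values on the finite spectra mapping to $Y$. So the isomorphism extends naturally to all spectra. Taking $Y=H\FF_p$ gives $H_*(R;\FF_p)\otimes_{R_*}M=0$. For $Y=E\wedge F$ the isomorphism respects the actions of $E_*$ and $S$, by naturality. Reducing it modulo $\mm$ gives
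\[
\KK_*R\otimes_{R_*}M\cong\KK_*B .
\]
The first assertion now follows from Theorem \ref{T:alg}.

Let $p$ be odd and $K(n)_*B$ even, and put $\hat E=L_{K(n)}E(n)$. The action of $S$ is obtained by extension of scalars from the coaction of $\Sigma(n)=K(n)_*\hat E$, and $\kappa\otimes_{K(n)_*}\Sigma(n)=\Map(S,\kappa)$ \cite[\S6.2]{Ra}. So $(\KK_*B)^S$ is spanned by the primitives of $K(n)_*B$. Choose finitely many homogeneous classes in $K(n)^*B$ which restrict to a basis of the dual of the primitives. They lift to $\hat E^*B$ by \cite[Proposition 8.4]{HS}, and so define a map from $B$ to a finite wedge $B'$ of even suspensions of $\hat E$. The induced map $\KK_*B\to\KK_*B'$ is bijective on $S$-invariants, hence injective. Both sides are sums of the same finite number of shifted copies of $\Map(S,\kappa)$. Comparing the ranks of their $U$-invariants for each open $U$ shows that the map is bijective. Thus $B\to B'$ is a $K(n)$-equivalence.
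\end{proof}

Both corollaries concern permutation modules.

\begin{lem}\label{L:perm}
Let $\Sigma$ be a profinite $S$-set. If $\Map(\Sigma,\kappa)$ is a direct sum of shifted copies of $\Map(S,\kappa)$ and $\Map(S/\mu,\kappa)$, then every stabilizer in $\Sigma$ lies in $\mu$.
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $\sigma\in\Sigma$, and suppose that $H\not\subset\mu$. Choose an open normal subgroup $U\supset\mu$ with $H\not\subset U$. Each of the given summands decomposes according to supports in the cosets of $U$. So $\Map(\Sigma,\kappa)$ is a direct sum of subspaces indexed by $S/U$, and $H$ permutes them in orbits of cardinality divisible by $p$. An $H$-invariant linear form must then vanish on every $H$-invariant vector. But evaluation at $\sigma$ does not vanish on the constant function $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:TMF}]
Take $n=2$ and $p\in\{2,3\}$. The spectra in question have the same $K(2)$-localization, and their mod $p$ homology vanishes. The module $E_*\TMF$ is even and flat over $E_*$, and $E_0\TMF$ is the ring of functions on $\operatorname{Spec}E_0\times_{\mathcal M_{\mathrm{fg}}}\mathcal M_{\mathrm{ell}}$; see \cite{MM}. Its reduction modulo $\mm$ classifies elliptic curves together with an isomorphism of their formal group with $\Gamma$. There is one supersingular curve $C$ over $k$, and the Hasse invariant has a simple zero there. Therefore
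\[
\KK_*\TMF=\Map(\OO^\times/\Aut C,\kappa).
\]
This is admissible, because $S$ has finite index in $\OO^\times$. The stabilizer $S\cap\Aut C$ is the Sylow $p$-subgroup of $\Aut C$. It is the quaternion group of order $8$ for $p=2$, and it has order $3$ for $p=3$. Neither lies in $\mu$, so Theorem \ref{T:main} and Lemma \ref{L:perm} rule out \eqref{E:CF}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:EO}]
The spectrum $B=E_n^{hG}$ is $K(n)$-local, so $H_*(B;\FF_p)=0$. Its completed $E_n$-homology is the module of continuous functions from $\GG_n/G$ to $(E_n)_*$ \cite{DH}. Hence $\KK_*B=\Map(\GG_n/G,\kappa)$, with $S$ acting by translation, and $B$ is admissible. If a commutative bordism theory determines $B$, then Theorem \ref{T:main} and Lemma \ref{L:perm} give $G\cap S\subset\mu$. This proves the first assertion, and also that (1) implies (2) for odd $p$. Clearly (3) implies (1).

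That (2) implies (3) is standard, and we recall the reason. If $G\cap S=1$, then $G$ is finite, $G\cap\OO^\times$ has order prime to $p$, and $G/(G\cap\OO^\times)$ acts faithfully on $\FF_{p^n}$. So there is an $a\in W(\FF_{p^n})$ with $\sum_{g\in G}g(a)=1$. Consequently the higher cohomology of $G$ with coefficients in $(E_n)_*$ vanishes, $B_*=(E_n)_*^G$ is even, and $B$ is complex orientable. The map $e\mapsto\sum_g g(ae)$ exhibits $B_*$ as a $B_*$-linear retract of the Landweber exact module $(E_n)_*$. So $B_*$ is Landweber exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Snaith}]
Take $M=R_*[r^{-1}]$, so that $N=(\KK_*R)[r^{-1}]$. Suppose that $N$ is admissible and nonzero. Lemma \ref{L:support} provides a point $x\in\Omega$. The element $r$ acts invertibly on each $N_\xi$, and hence on $N_x$. Applying Lemma \ref{L:support}(2) to $r^2$, shifted to degree zero by a power of $u$, gives $x(r)\ne0$. So $x$ is periodic and $\theta_0$ is defined.

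Let $c\in C_0$. It acts locally finitely on $N$, so there are a nonzero polynomial $h$ over $k$ and an integer $j$ with $r^jh(c)=0$ in $C_*$. The ring $\kappa\otimes P$ is a domain, and $\theta_0(r)\ne0$ because it is congruent to $x(r)$ modulo $\fj$. So $\theta_0(c)\in P$ is algebraic over $k$, and hence constant. All of $S$ then fixes $\theta_0(C_0)$, which contradicts Theorem \ref{T:move}. The last assertion follows because the spectra listed are admissible and have $\KK_*\neq0$.
\end{proof}

\end{document}
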